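# A short proof of the Beirão da Veiga–Yang energy equality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beirão da Veiga and Yang proved that weak solutions for power-law fluids in a bounded domain satisfy the energy equality if $\nabla u$ lies in a suitable space $L^p(0,T;L^q)$. We give a short proof for the full range of exponents. We test the equation on the interval $(t-h,t+h)$ with the fixed field $u(t)$ and integrate in $t$. This gives an exact identity between two $C^1$ functions of $h$, whose derivative at $h=0$ is the energy equality. The solution is never regularized, and there are no error terms to estimate.

## 1. The theorem

Let $\Omega\subset\mathbb R^3$ be a smooth bounded domain, $0<T<\infty$ and $6/5\le r<\infty$. Consider

$$
u_t+\operatorname{div}F+\nabla\pi=0,\qquad \operatorname{div}u=0,\qquad u|_{\partial\Omega}=0,\qquad u(0)=u_0,
$$

where

$$
F=u\otimes u-S,\qquad S=|Du|^{r-2}Du,\qquad Du=\tfrac12(\nabla u+\nabla u^{T}).
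$$

Let $\mathcal V$ be the space of smooth divergence-free fields with compact support in $\Omega$. Let $H$ and $V_m$ be its closures in $L^2$ and $W^{1,m}$. We write $(\cdot,\cdot)$ for the integral over $\Omega$ of the scalar product, $L^pL^q$ for $L^p(0,T;L^q(\Omega))$, and $p'$ for the conjugate exponent of $p$.

A *weak solution* with datum $u_0\in H$ is a field $u\in L^\infty(0,T;H)\cap L^r(0,T;V_r)$ such that

$$
\int_0^T\big[(u,\varphi)\,\eta'+(F,\nabla\varphi)\,\eta\big]\,dt=-(u_0,\varphi)\,\eta(0)
\qquad\text{for all }\varphi\in\mathcal V,\ \eta\in C_c^\infty([0,T)).
$$

Every Leray–Hopf solution is a weak solution in this sense. As usual, $u$ denotes the weakly continuous representative (see Section 3). The *energy equality* is

$$
\|u(\tau)\|_2^2+2\int_0^\tau\|Du\|_r^r\,dt=\|u_0\|_2^2\qquad\text{for every }\tau\in[0,T].\tag{E}
$$

**Theorem 1.** *A weak solution with $\nabla u\in L^pL^q$ satisfies* (E) *in each of the following cases.*

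- (a) $\ \dfrac95\le q<\infty$ *and* $p=\dfrac{5q}{5q-6}$.
- (b) $\ r>\dfrac95$, $\ \max\Big\{1,\dfrac{9-3r}{2}\Big\}\le q\le\dfrac95$, *and* $p=\dfrac{q(5r-9)}{3r+2q-9}$, *with $p=\infty$ if the denominator vanishes.*

This contains the main theorem of Beirão da Veiga and Yang [BY1], which is stated for Leray–Hopf solutions with $r>8/5$. It is Theorem 5.1 of their January 2019 preprint. Their case (ii) is contained in (a). Their other three cases have the same $p$ as in (b), with $q\le 9/5$ and the following restrictions:

- (i)₁: $\ 9/5<r\le2$ and $q>(9-3r)/2$;
- (i)₂: $\ 2<r<3$ and $q\ge 3r/(5r-6)$;
- (i)₃: $\ r\ge3$ and $q>1$.

All three are contained in (b). For (i)₂, note that $3r/(5r-6)>1$ and

$$
\frac{3r}{5r-6}-\frac{9-3r}{2}=\frac{3(5r-9)(r-2)}{2(5r-6)}>0 .
$$

The journal version also states that (E) needs no extra hypothesis when $r\ge 11/5$. This is (a) with $p=q=11/5$.

The same argument gives the second result of [BY1], which is Theorem 5.2 of the preprint.

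**Theorem 2.** *Let $9/8<q<\infty$ and $p=9q/(8q-9)$, and let $u$ be a weak solution with $\nabla u\in L^pL^q$. If $q<9/5$, assume also that $u\in L^{p_1}L^{q_1}$, where $1/p_1+1/q_1=5/9$ and $2q'\le q_1\le\infty$. Then* (E) *holds.*

The preprint imposes a condition on $u$ for $q\ge 9/5$ as well. Its authors have observed that this condition is not needed [BY3].

## 2. Previous work and what is new

**Known results.** For $r=2$, Prodi [Pr] and Lions [Li] proved (E) for $u\in L^4L^4$. Shinbrot [Sh] extended the range of exponents, and Yang [Ya] treated power-law fluids. Berselli and Chiodaroli [BC] proved the gradient criteria above for $r=2$ and $3/2<q\le3$, with a more restrictive condition for $q>3$. The paper [BY1] improved that condition and allowed $r\ne2$. On $\mathbb R^3$ with $r=2$, sharper Besov criteria are known [CCFS, CL].

Wang and Ye [WY] observed, in the periodic Newtonian case, that the gradient criteria follow from the single condition

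$$
\nabla u\in L^pL^q,\qquad u\in L^{2p'}L^{2q'}.\tag{C}
$$

Wang, Mei and Huang [WMH] also give mixed criteria of this kind and treat generalized Newtonian fluids. We use (C) too, and claim no novelty for it.

**Known proofs.** We know three routes to the energy equality under such hypotheses.

1. *Double approximation* ([Se], [Sh], [Ga], [BC], [BY1], and recently [FW]). One approximates $u$ by smooth solenoidal space-time fields, mollifies these in time, and passes to the limit twice. In [BY1] the sequence must converge in two or three Bochner spaces at once. The convective term splits into several error terms, which are estimated for each range of exponents.
2. *Spatial mollification* [WY]. This uses a Constantin–E–Titi commutator estimate. The initial time needs a separate argument, and a boundary adds cutoff terms.
3. *An abstract chain rule.* Once (C) is known, one can appeal to a Lions–Magenes lemma for sums and intersections of Bochner spaces; see [GGZ, Ch. IV] and, for a recent treatment, [KGM]. This moves the work into the lemma. Its usual proof establishes density of time-smooth functions in a graph space and then embeds that space in $C([0,T];H)$.

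We know [WMH] only through secondary accounts such as [BY3], so its proof is not part of this comparison.

**What is new.** The contribution is the proof. The exact identity (3) below, obtained by one substitution and one integration, replaces each of these three mechanisms. There is no approximating sequence for $u$, no mollifier, no commutator, no cutoff, and no space for $u_t$. All test fields are independent of time, and every $\tau\in[0,T]$ is reached directly.

The case analysis also shrinks. Hölder's inequality reduces (i)₁, (i)₂ and (i)₃ to the endpoint of (a). Case (a) and the cancellation of the convective term both come from the fact that $|u|^2u\in W^{1,1}$.

The proof gives slightly more than [BY1]. The range in (b) is larger, and for $r\ge9/5$ the boundary needs no regularity (Section 5).

**Credit for ideas.** The cancellation in (3) comes from the symmetry of $(u(s),u(t))$, which also underlies Serrin's even mollifier [Se]. Identity (3) is related to symmetric Steklov averaging, and its algebra is that of the energy identity for the leapfrog scheme. Testing with time slices of the solution is a classical way to estimate time translates [AL]. Reduction to one pair of exponents by interpolation is used for Shinbrot's criterion in [BY2]. Applying the $W^{1,1}$ Sobolev inequality to a power of a function is the classical route to Gagliardo–Nirenberg inequalities [Ni].

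## 3. Standard facts

Besides the inequalities of Hölder, Poincaré and Sobolev, we use three textbook facts about function spaces.

- **(F1)** A function is in $W^{1,1}(\mathbb R^3)$ if and only if it is integrable and has a representative that is absolutely continuous on almost every line parallel to an axis, with integrable partial derivatives.
- **(F2)** If $X$ is a Banach space, $1\le p<\infty$ and $f\in L^p(\mathbb R;X)$, then $s\mapsto f(\cdot+s)$ is continuous into $L^p(\mathbb R;X)$.
- **(F3)** For $1<m<\infty$, a divergence-free field in $W^{1,m}(\mathbb R^3)$ that vanishes outside $\Omega$ belongs to $V_m$ ([Br, Prop. 9.18] and [So, Lemma II.2.2.3]).

We extend each $v\in V_r$ by zero to a divergence-free field in $W^{1,r}(\mathbb R^3)$. If $\nabla v\in L^q$, then $v\in W^{1,q}(\mathbb R^3)$ by Poincaré's inequality.

We use the weak formulation in its usual integrated form. After a change on a null set of times, $u:[0,T]\to H$ is bounded and weakly continuous, $u(0)=u_0$, and

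$$
(u(b)-u(a),\varphi)=\int_a^b(F(s),\nabla\varphi)\,ds\qquad\text{for all }0\le a\le b\le T,\ \varphi\in\mathcal V.\tag{1}
$$

For completeness, here is the reason. By the definition of a weak solution, the continuous function $\Lambda_t(\varphi)=(u_0,\varphi)+\int_0^t(F,\nabla\varphi)\,ds$ equals $(u(t),\varphi)$ for a.e. $t$. Hence $|\Lambda_t(\varphi)|\le\|u\|_{L^\infty L^2}\|\varphi\|_2$ for every $t$. So $\Lambda_t$ is represented by an element of $H$ that is bounded and weakly continuous in $t$. By separability, this element equals $u(t)$ for a.e. $t$.

## 4. The proof

**Lemma.** *Let $1<q\le\infty$ and $v\in V_r\cap L^{2q'}$, with $\nabla v\in L^q$. Then*

$$
(v\otimes v,\nabla v)=0\qquad\text{and}\qquad\|v\|_{9/2}^3\le C\,\|v\|_{2q'}^2\,\|\nabla v\|_q .
$$

*Proof.* The field $w=|v|^2v$ has compact support. Like $v$, it is absolutely continuous on almost every line parallel to an axis. Since $|\nabla w|\le3|v|^2|\nabla v|$, we have $\|\nabla w\|_1\le3\|v\|_{2q'}^2\|\nabla v\|_q$. Integration along lines gives $w\in L^1$, so $w\in W^{1,1}(\mathbb R^3)$ by (F1).

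Because $\operatorname{div}v=0$, we get $0=\int\operatorname{div}w=2(v\otimes v,\nabla v)$. The second claim is Sobolev's inequality $\|w\|_{3/2}\le C\|\nabla w\|_1$. ∎

**Proposition.** *A weak solution that satisfies* (C) *for some $1<p,q<\infty$ satisfies* (E).

*Proof.* Fix $\tau\in(0,T]$ and freeze the solution outside $[0,\tau]$: set $u(t)=u_0$ for $t<0$, set $u(t)=u(\tau)$ for $t>\tau$, and set $F=0$ at all these times. Then (1) holds for all real $a\le b$.

On $(0,\tau)$, the two parts of $F$ satisfy

$$
u\otimes u\in L^{p'}L^{q'},\qquad S\in L^{r'}L^{r'},\tag{2}
$$

while $\nabla u\in L^pL^q\cap L^rL^r$. By Hölder's inequality and (F2), the function

$$
\Phi(s)=\int_0^\tau\big(F(t+s),\nabla u(t)\big)\,dt
$$

is continuous on $\mathbb R$. The same Hölder bounds justify the use of Fubini's theorem below.

Let $m=\max\{q,r\}$. Then $F\in L^1L^{m'}$ by (2), and $V_m\hookrightarrow L^2$, so (1) extends by continuity to all $\varphi\in V_m$. By (F3), $u(t)\in V_m$ for a.e. $t\in(0,\tau)$.

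For such $t$ and for $h>0$, take $\varphi=u(t)$, $a=t-h$ and $b=t+h$ in (1). With $c(t)=(u(t+h),u(t))$, this reads

$$
c(t)-c(t-h)=\int_{-h}^h\big(F(t+s),\nabla u(t)\big)\,ds .
$$

Integrate over $t\in(0,\tau)$. The left side telescopes to $\int_{\tau-h}^\tau c-\int_{-h}^0c$. In the first of these integrals $u(t+h)=u(\tau)$, and in the second $u(t)=u_0$. Therefore

$$
\boxed{\ \int_0^h\Big[\big(u(\tau),u(\tau-s)\big)-\big(u_0,u(s)\big)\Big]\,ds=\int_{-h}^h\Phi(s)\,ds.\ }\tag{3}
$$

Both integrands are continuous, the left one because $u$ is weakly continuous. Taking the right derivative at $h=0$ gives

$$
\|u(\tau)\|_2^2-\|u_0\|_2^2=2\Phi(0).
$$

For a.e. $t$ we have $(u\otimes u,\nabla u)=0$ by the Lemma, and $(S,\nabla u)=\|Du\|_r^r$ because $S$ is symmetric. Thus $\Phi(0)=-\int_0^\tau\|Du\|_r^r\,dt$, which proves (E). ∎

**Proof of Theorem 1(a).** Here $2<2q'\le9/2$ and $2p'=5q/3\ge3$. Moreover

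$$
\frac1{2q'}=\frac{1-\lambda}{2}+\frac{\lambda}{9/2}\qquad\text{with}\qquad\lambda=\frac9{5q}=\frac3{2p'}\in(0,1].
$$

For a.e. $t$, the field $v=u(t)$ lies in $W^{1,9/5}\subset L^{9/2}\subset L^{2q'}$. Hölder's inequality, the bound $u\in L^\infty L^2$ and the Lemma give

$$
\|v\|_{2q'}^{2p'}\le\|v\|_2^{2p'-3}\,\|v\|_{9/2}^3\le C\,\|v\|_{2q'}^2\,\|\nabla v\|_q ,
$$

with $C$ independent of $t$. If $v\ne0$, cancel $\|v\|_{2q'}^2$ and raise to the power $p$. Since $(2p'-2)p=2p'$, we obtain

$$
\|u(t)\|_{2q'}^{2p'}\le C^p\,\|\nabla u(t)\|_q^p .
$$

The right side is integrable in $t$. So (C) holds, and the Proposition applies. ∎

**Proof of Theorem 1(b).** Since $q\le9/5<r$, there is $\theta\in(0,1]$ with

$$
\frac59=\frac\theta q+\frac{1-\theta}r .
$$

The affine map $x\mapsto\dfrac{2+(3r-9)x}{5r-9}$ sends $\dfrac59,\ \dfrac1q,\ \dfrac1r$ to $\dfrac13,\ \dfrac1p,\ \dfrac1r$ respectively. Hence

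$$
\frac13=\frac\theta p+\frac{1-\theta}r .
$$

By Hölder's inequality in space and in time,

$$
\|\nabla u\|_{L^3L^{9/5}}\le\|\nabla u\|_{L^pL^q}^{\theta}\,\|\nabla u\|_{L^rL^r}^{1-\theta}<\infty .
$$

This is the hypothesis of (a) for $q=9/5$. ∎

**Proof of Theorem 2.** Here $1/p+1/q=8/9$. If $q\ge9/5$, then $1/p\le1-6/(5q)$, so Theorem 1(a) applies.

If $q<9/5$, Sobolev's inequality gives $u\in L^pL^{q^*}$ with $1/q^*=1/q-1/3$. The three points

$$
\Big(\frac1p,\frac1{q^*}\Big),\qquad\Big(\frac1{2p'},\frac1{2q'}\Big),\qquad\Big(\frac1{p_1},\frac1{q_1}\Big)
$$

lie on the line $x+y=5/9$. The second lies between the other two, because $q^*<9/2<2q'\le q_1$. Hölder's inequality therefore gives $u\in L^{2p'}L^{2q'}$, and the Proposition applies. ∎

## 5. Two by-products

Neither remark is needed for the theorems above.

**Rough domains.** *If $r\ge9/5$, in particular for the Navier–Stokes equations, Theorems 1 and 2 hold in every bounded open set $\Omega\subset\mathbb R^3$.*

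The boundary entered only through (F3), which made $u(t)$ an admissible test field. Under (C), the Lemma and Hölder's inequality in time give $u\in L^3L^{9/2}$. Since $r'\le9/4$, it follows that $F\in L^1L^{r'}$. We may therefore take $m=r$ in the Proposition. Then $u(t)\in V_m$ for a.e. $t$ by the definition of a weak solution, and (F3) is not used.

**The endpoint $q=\infty$.** *Theorem 1(a) also holds for $\nabla u\in L^1L^\infty$.*

Condition (C) holds with $(p,q)=(1,\infty)$, because $u\in L^\infty L^2$. As above, $u\in L^3L^{9/2}$, so the proof of the Proposition can be run with $m=\max\{r,9/5\}$.

Only the continuity of the convective part of $\Phi$ needs a different argument. Let $G=u\otimes u$ on $(0,\tau)$ and $G=0$ at other times. As $s\to s_0$, the functions $t\mapsto\|G(t+s)-G(t+s_0)\|_1$ are uniformly bounded, and they tend to zero in measure by (F2). Since $\|\nabla u(t)\|_\infty$ is integrable on $(0,\tau)$, dominated convergence gives the continuity.
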